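# Finite-size law for the inverse moments of delay times in one-dimensional random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inverse moments of the Wigner delay time are studied for a disordered chain of length $L$ with one open channel. The additive scaling law proposed from numerical data, whose finite-size term is proportional to $L^{-q}$, is shown to fail for every order $q$ and every strength of independent disorder. For continuous disorder of arbitrary strength, the finite-size term is instead asymptotically proportional to the mean transmission, and decays as $L^{-3/2}\rho^L$ with the same $\rho$ for all moments. For weak disorder, including binary and correlated potentials, one-parameter scaling is proved uniformly in $L$, with an explicit scaling function.

---

The Wigner delay time $\tau=-i\,\partial_E\ln S$ measures how long a wave stays in a sample before it is reflected [1]. In the non-linear $\sigma$ model its inverse moments are tied to the moments of eigenfunctions [2], and the inverse participation ratio obeys a simple additive finite-size law [3]. Guided by this, Bodyfelt, Méndez-Bermúdez, Chabanov and Kottos [4] proposed for one-dimensional ($1D$) media the scaling relation

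$$\beta_{-q}=f(\lambda_{-q}),\qquad \beta_{-q}=\frac{\tau_{\rm ref}^{-q}}{\langle\tau_L^{-q}\rangle},\qquad \lambda_{-q}=\frac{\tau_{\rm ref}^{-q}}{\langle\tau_\infty^{-q}\rangle},\tag{1}$$

where $\tau_{\rm ref}\simeq 2L/v$ is the delay in a clean sample with group velocity $v$. Their numerical data suggested the form

$$\langle\tau_L^{-q}\rangle=\langle\tau_\infty^{-q}\rangle+\tau_{\rm ref}^{-q},\tag{2}$$

which they regarded as exact for $q=1$.

On the analytical side, Comtet and Texier [5] represented $\tau_L$ at weak disorder as an exponential functional of Brownian motion and obtained its distribution at finite $L$. Their approach has been extended to many channels [6], and recently to resonances and boundary eigenfunctions [7]. For independent weak disorder, the diffusion limit of the lattice transfer matrices is known rigorously [8].

These finite-length solutions all require vanishing disorder. Delay times at strong disorder were examined in [9], but to our knowledge the finite-size behavior of $\langle\tau_L^{-q}\rangle$ has not been determined at any fixed disorder strength.

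This paper determines that behavior. We consider the chain

$$\psi_{n+1}+\psi_{n-1}=(E-V_n)\psi_n,\qquad E=2\cos k,\quad 0<k<\pi,\tag{3}$$

with a bounded stationary potential on $1\le n\le L$ and a clean lead at $n>L$, so that $v=2\sin k$. The far end is closed by $\psi_0=h\psi_1$, with $h$ real; $h=0$ is a hard wall. We prove three statements, each for all $q>0$.

**(A)** *If the $V_n$ are independent, identically distributed and not constant, then $\langle\tau_L^{-q}\rangle$ has a limit independent of $h$, and*

$$\big|\langle\tau_L^{-q}\rangle-\langle\tau_\infty^{-q}\rangle\big|\le Ce^{-cL},\qquad c>0.\tag{4}$$

*Hence Eq. (2) is false. The same holds for the potentials in (C) at any sufficiently small fixed strength.*

**(B)** *Suppose in addition that $V_n$ has a bounded density, whose support contains an interval on which $|E-V|<2$. A centered box distribution of any width qualifies. Let $T_L$ be the transmission coefficient of the same sample placed between two leads. Then, as $L\to\infty$,*

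$$\langle\tau_L^{-q}\rangle=\langle\tau_\infty^{-q}\rangle+\big[c_q\,b(h)+o(1)\big]\langle T_L\rangle,\qquad \langle T_L\rangle\sim C_T\,L^{-3/2}\rho^{L}.\tag{5}$$

*Here $C_T>0$, and $0<\rho<1$ is defined below and is independent of $q$. The factor $c_q>0$ is independent of the wall. The continuous function $b$ is independent of $q$, and its average over the stationary distribution of wall phases is strictly positive.*

In particular, $b>0$ for an open set of walls, so both the rate $\rho$ and the exponent $3/2$ are sharp.

**(C)** *Let $V_n=\epsilon\eta_n$, where $\eta_n$ is bounded, centered and stationary, with summable uniform mixing coefficients. Assume $k\ne\pi/2$ and*

$$\gamma\equiv\frac1{8\sin^2k}\sum_{j=-\infty}^{\infty}\langle V_0V_j\rangle\cos 2kj>0 .$$

*Then, as $\epsilon\to0$ and $L\to\infty$ at arbitrary relative rates, $L=\infty$ included,*

$$\langle\tau_L^{-q}\rangle=(v\gamma)^qF_q(\gamma L)\,[1+o(1)],\tag{6}$$

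$$F_q(t)=\Gamma(1+q)+\frac{2}{\pi\Gamma(q)}\int_0^\infty\!\frac{\mu\sinh(\pi\mu/2)}{1+\mu^2}\,\Big|\Gamma\Big(q+\frac{1+i\mu}{2}\Big)\Big|^2e^{-(1+\mu^2)t/2}\,d\mu .\tag{7}$$

Thus Eq. (1) does hold at weak disorder. The limiting functional behind Eq. (7) is that of [5], and $\gamma$ is the Born value of the Lyapunov exponent [10]. What (C) adds is a proof for correlated lattice potentials, at the level of moments and uniformly in the length. The main result is (B), which involves no small parameter.

The following picture is only a guide to the proofs. The participation ratio averages over all positions, so the boundary layers contribute a fraction $1/L$. A lead probes one position, and it senses the far wall only in the rare samples where the wave reaches that wall.

*Delay Time and Transfer Matrices –* For a real solution of Eq. (3) put

$$\xi_n=\psi_{n+1}-e^{-ik}\psi_n=e^{X_n+i\theta_n},\qquad A_n=V_n/\sin k .$$

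Then ${\rm Im}\,\xi_n=\psi_n\sin k$, and

$$\xi_n=M_n\xi_{n-1}\equiv e^{ik}\xi_{n-1}-A_n\,{\rm Im}(e^{ik}\xi_{n-1}).\tag{8}$$

Each $M_n$ is a real-linear map of the plane with unit determinant and uniformly bounded norm. We write $\Pi_n=M_n\cdots M_1$ and take phases modulo $\pi$. The image of a direction $\theta$ under $M$ is denoted $M\theta$, and its stretching factor is $|M\theta|\equiv|Me^{i\theta}|$.

With the reference plane $n_0\ge0$ sites inside the lead, $S=-e^{-2ikn_0}\bar\xi_L/\xi_L$. Equation (3) gives $\partial_E(\psi_{L+1}/\psi_L)=\sum_{n=1}^L\psi_n^2/\psi_L^2$, and therefore

$$\tau_L=\frac{2}{\sin k}\sum_{n=1}^L\frac{({\rm Im}\,\xi_n)^2}{|\xi_L|^2}+\tau_c(\theta_L),\qquad \tau_c(\theta)=\frac{n_0}{\sin k}+\frac{\sin\theta\cos(\theta+k)}{\sin^2k}.\tag{9}$$

The contact term $\tau_c$ can be negative, and inverse moments need not exist if $\tau_L$ can vanish. We therefore choose the reference plane so that $\tau_L\ge\tau_*>0$ for all $L\ge L_*$, all realizations and all initial phases. Since $\psi_n^2+\psi_{n+1}^2\ge|\xi_n|^2/2$, any $n_0\ge1/\sin k$ will do. At weak disorder every $n_0\ge0$ will do, by Eq. (24) below. The proofs also apply to the dwell time, for which $\tau_c=0$.

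*Arbitrary Independent Disorder –* Let $\mathcal F_n$ be generated by the potential up to site $n$. For the potentials in (A), there are $0<s\le1$ and $c>0$ such that

$$\big\langle e^{-s(X_{n+j}-X_n)}\,\big|\,\mathcal F_n\big\rangle\le Ce^{-cj}\tag{10}$$

for any $\mathcal F_n$-measurable phase $\theta_n$. For independent disorder this is the standard negative-moment bound for transfer matrices [11]. For weak correlated disorder it follows from Eq. (23) below.

By stationarity we may realize the sample of length $L+1$ on the sites $0,\dots,L$. Let $\xi_n$ and $\xi_n'$ be the solutions for the lengths $L$ and $L+1$. Normalize them so that $|\xi_L|=|\xi_L'|=1$ and ${\rm Re}\,\bar\xi_L\xi_L'\ge0$.

The Wronskian ${\rm Im}\,\bar\xi_n\xi_n'$ is constant, so $|\xi_L-\xi_L'|\le2|\xi_0\xi_0'|$. Propagating this difference back over $\ell$ sites and using Eq. (9) gives

$$|\tau_L-\tau_{L+1}|\le C^{\ell+1}|\xi_0\xi_0'|+C\sum_{n=0}^{L-\ell}\big(|\xi_n|^2+|\xi_n'|^2\big).$$

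Raise this to the power $s/2$ and average. Since $|\xi_n|=e^{-(X_L-X_n)}$, Eq. (10) and the Cauchy–Schwarz inequality bound the result by $C^{\ell+1}e^{-cL}+Ce^{-c\ell}$. This is exponentially small when $\ell$ is a small fixed fraction of $L$.

On $[\tau_*,\infty)$ we have $|\tau^{-q}-\tau'^{-q}|\le C|\tau-\tau'|^{s/2}$. Summing over $L$ then proves Eq. (4). The same comparison applies to two different walls, which completes the proof of (A).

*Transfer Operators for Continuous Disorder –* We now assume the hypotheses of (B), and begin with two facts about $G=PSL(2,\mathbb R)$.

(a) *The law of $\Pi_3$ has a compactly supported density on $G$.*

In the basis $(\psi_{n+1},\psi_n)$, the matrices $(\partial_{V_j}\Pi_3)\Pi_3^{-1}$ are nilpotent, with kernels spanned by $e_1$, $M_3e_1$ and $M_3M_2e_1$. These lines are distinct if $V_2\ne E$, and the three matrices then span the Lie algebra.

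(b) *Every compact subset of $G$ lies in the support of the law of $\Pi_n$ for all large $n$.*

For each large $n$, the interval in (B) has an interior point $V\neq E$ whose transfer matrix satisfies $M^n=\pm1$. The product map is a submersion at $(V,\dots,V)$, so the support contains a neighborhood of the identity. Powers of such a neighborhood exhaust the connected group $G$.

For complex $s$, define the usual transfer operator [12]

$$(P_sg)(\theta)=\big\langle|M\theta|^s\,g(M\theta)\big\rangle .$$

Approximate the density in (a) by smooth ones in $L^1(G)$. This exhibits $P_s^3$ as a norm limit of operators with smooth kernels, both on $L^2$ and on $C^1$. Hence $P_s^3$ is compact on both spaces, its nonzero spectrum is the same on both, and the corresponding eigenfunctions are $C^1$. The Riemann–Lebesgue lemma also gives $\|P_s^3\|_{L^2}\to0$ as $|{\rm Im}\,s|\to\infty$, uniformly for bounded ${\rm Re}\,s$.

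For real $s$, fact (b) and the Krein–Rutman theorem give a simple, strictly dominant eigenvalue $\rho(s)$ with strictly positive eigenfunction. The left eigenfunction is also positive and $C^1$, because the adjoint has the same form with $M^{-1}$ and $-2-s$.

For any $\Pi\in G$ one has $\int|\Pi\theta|^sd\theta=\int|\Pi\theta|^{-2-s}d\theta$. This gives the known symmetry $\rho(s)=\rho(-2-s)$ [12]. We set

$$\rho\equiv\rho(-1)=\lim_{L\to\infty}\big\langle|\Pi_L\theta|^{-1}\big\rangle^{1/L},\qquad P_{-1}R=\rho R,\qquad \Phi(\xi)=\frac{R(\theta)}{|\xi|}.$$

On even functions of $\xi=e^{y+i\theta}$, the operator

$$(Qu)(\xi)=\frac{\langle\Phi(M\xi)\,u(M\xi)\rangle}{\rho\,\Phi(\xi)}$$

defines a Markov chain $(y_n,\theta_n)$ with bounded steps in $y$. It acts on $e^{sy}g(\theta)$ through $Q_s=\rho^{-1}R^{-1}P_{s-1}R$. For small $s$, let $R_s$ be the leading eigenfunction of $Q_s$, analytic in $s$ and with $R_0=1$. Put $j_s=e^{sy}R_s$.

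We need three further properties.

(i) *We have $\rho''(-1)>0$ and $\rho<1$. Moreover, $\limsup y_n>-\infty$ almost surely.*

Differentiate $Qj_s=[\rho(s-1)/\rho]\,j_s$ at $s=0$. The first derivative shows that $y_n+\dot R(\theta_n)$ is a martingale, where $\dot R=\partial_sR_s|_{s=0}$. The second shows that its increments have variance $\rho''(-1)/\rho$ when $\theta_n$ is stationary. Zero variance would make $\ln|\Pi_n\theta|$ bounded, contrary to (b).

Since $\ln\rho(s)$ is convex and $\rho(0)=1$, it follows that $\rho<1$. Finally, a martingale with bounded increments either converges or has $\limsup=+\infty$.

(ii) *For real $\omega\ne0$, the spectral radius of $P_{-1+i\omega}$ is less than $\rho$.*

An eigenfunction $g$ with eigenvalue of modulus at least $\rho$ satisfies $\rho|g|\le P_{-1}|g|$. Pairing with the left eigenfunction forces equality, so $|g|\propto R$. The phase of $|\Pi_n\theta|^{i\omega}g(\Pi_n\theta)$ must then be constant on the support of $\Pi_n$. Matrices that fix $\theta$ and stretch it by varying factors contradict this, by (b).

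(iii) *Let $\nu$ be the stationary probability density of $P\equiv P_0$, and put $P_\perp g=Pg-\nu(g)$. The spectral radius of $P_\perp$ is less than $\rho$.*

A nonzero eigenvalue $\Lambda$ of $P_\perp$ has a nonconstant $C^1$ eigenfunction with $Pg=\Lambda g$. The continuous function

$$\frac{|g(\theta)-g(\theta')|}{\sqrt{|\sin(\theta-\theta')|\,R(\theta)R(\theta')}}$$

vanishes on the diagonal, so it attains its maximum at some $\theta\ne\theta'$. Use the identity $|\sin(\Pi\theta-\Pi\theta')|=|\sin(\theta-\theta')|/(|\Pi\theta||\Pi\theta'|)$ at that point. It yields

$$|\Lambda|^n\sqrt{R(\theta)R(\theta')}\le\Big\langle\sqrt{\Phi(\Pi_ne^{i\theta})\,\Phi(\Pi_ne^{i\theta'})}\Big\rangle\le\rho^n\sqrt{R(\theta)R(\theta')}.$$

The last step is the Cauchy–Schwarz inequality. It is strict for large $n$, because by (b) the ratio of the two factors is not constant.

*An Absorbed Random Walk –* Introduce the weight

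$$W(\xi)=\exp\big[-2({\rm Im}\,\xi)^2/\sin k\big].$$

The operator $QW$ describes the walk with absorption at large $y$. Such weights are familiar from supersymmetric transfer matrices [13]. The $n^{-3/2}$ mechanism is familiar from branching processes and conditioned walks [14]. We prove the version needed here directly.

Let $H_a$ be the Hilbert space with norm $\|e^{-ay}u\|_{L^2(dy\,d\theta)}$, and let $H'$ have norm $\|e^{-\delta|y|}u\|_{L^2}$. The small number $0<\delta<1$ is fixed below. We claim that

$$n^{3/2}(QW)^nf\;\longrightarrow\;\ell(f)\,U\quad\text{in }H',\qquad f\in H_0\cap H_\delta ,\tag{11}$$

where $U\ge0$ is a fixed nonzero function, and $\ell(f)>0$ whenever $f>0$.

*Step 1: comparison with the free walk.* Put $\mathcal A=(QW)^3$ and $\mathcal B=Q^3$, and let $\chi$ be the indicator of $y\le0$. The product of the three weights in $\mathcal A$ lies between $1-Ce^{2y}$ and $\exp(-ce^{2y})$, and the steps are bounded. Consequently the four operators

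$$\mathcal A\chi-\chi\mathcal B,\qquad \chi\mathcal A-\mathcal B\chi,\qquad \mathcal A(1-\chi),\qquad(1-\chi)\mathcal A\tag{12}$$

are dominated pointwise by $Ce^{-2|y|}\mathcal B$. By (a), this operator is a norm limit of Hilbert–Schmidt operators on $H_0$ and on $H_\delta$. An operator on $L^2$ dominated by a compact positive operator is compact [15], so all four are compact.

Whenever $1-\zeta\mathcal B$ has an inverse $\mathcal R$ on one of these spaces,

$$(1-\zeta\mathcal A)\big[\chi\mathcal R+1-\chi\big]=1-\zeta(\mathcal A\chi-\chi\mathcal B)\mathcal R-\zeta\mathcal A(1-\chi).\tag{13}$$

The range of $1-\zeta\mathcal A$ is then closed and has finite codimension.

*Step 2: the unit circle away from $\zeta=1$.* Fourier transformation in $y$ turns $\mathcal B$ on $H_a$ into multiplication by $Q_s^3$ on the line ${\rm Re}\,s=a$. The powers $Q_{i\omega}^n$ are uniformly bounded, and by (ii) they tend to zero for $\omega\ne0$. Hence $\mathcal B^n\to0$ strongly on $H_0$. Since $|\mathcal A^nu|\le\mathcal B^n|u|$, the same holds for $\mathcal A^n$.

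Let $|\zeta|=1$ with $\zeta\ne1$. By (ii), the spectral gap of $Q_0$ and the decay of $Q_{i\omega}^3$, the operator $1-\zeta\mathcal B$ is invertible on $H_0$. The operator $1-\zeta\mathcal A$ is injective because $\mathcal A^n\to0$, and it is Fredholm by Eq. (13). It is a limit of invertible operators, so it is invertible.

Thus $(1-\zeta\mathcal A)^{-1}$ is analytic on the closed unit disk, except at $\zeta=1$.

*Step 3: the point $\zeta=1$.* Use the local parameter $p$ defined by

$$\zeta=\big[\rho/\rho(p-1)\big]^3=1-\sigma^2p^2+O(p^4),$$

where $\sigma>0$ by (i). By perturbation theory at $s=0$ and by (ii), we can fix $\delta$ with the following property. For all small $p$, the operator $1-\zeta Q_s^3$ is invertible in the strip $|{\rm Re}\,s|\le\delta$ except at $s=\pm p$, and its inverse is bounded at large $|s|$. In particular, $1-\zeta\mathcal B$ is invertible on $H_\delta$.

We add one unknown, as in a Grushin problem [16], and consider

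$$\mathcal G(p):H_\delta\oplus\mathbb C\to H_\delta,\qquad (w,\alpha)\mapsto(1-\zeta\mathcal A)(w+\alpha\chi j_p).$$

Since $(1-\zeta\mathcal B)j_p=0$, we have $(1-\zeta\mathcal A)\chi j_p=-\zeta(\mathcal A\chi-\chi\mathcal B)j_p\in H_\delta$. So $\mathcal G(p)$ is bounded and analytic near $p=0$.

The map $\mathcal G(0)$ is injective. Indeed, suppose that $u=w+\alpha\chi$ satisfies $u=\mathcal Au$. The bound on $(1-\chi)\mathcal A$ shows that $w\in H_0$, and

$$|u|\le\mathcal B^n|w|+|\alpha|\,\mathcal A^n1 .$$

The first term tends to zero in $H_0$. The second tends to zero pointwise, since (i) implies $\prod_nW(\xi_n)=0$ almost surely. Thus $u=0$. As $\chi\notin H_\delta$, both $\alpha$ and $w$ vanish.

By Eq. (13), $\mathcal G(0)$ is Fredholm. For small $p$, therefore, $\mathcal G(p)$ is injective with closed range of constant codimension.

This codimension is zero. To see it, take a small $p>0$ and $f\in H_0\cap H_\delta$. Then $\zeta<1$, and $u=(1-\zeta\mathcal A)^{-1}f\in H_0$ satisfies

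$$(1-\zeta\mathcal B)\chi u=\chi f+\zeta(\chi\mathcal A-\mathcal B\chi)u\in H_0\cap H_\delta .$$

Solve this by Fourier transformation, and move the contour from ${\rm Re}\,s=0$ to ${\rm Re}\,s=\delta$. Only the simple pole at $s=p$ is crossed, and its residue is a multiple of $j_p$. Since also $(1-\chi)u\in H_\delta$, we obtain

$$(1-\zeta\mathcal A)^{-1}f=w(p)+\alpha(p)\chi j_p,\qquad w(p)\in H_\delta.\tag{14}$$

The range of $\mathcal G(p)$ is thus dense, and hence is all of $H_\delta$.

It follows that $\mathcal G(p)^{-1}$ is analytic at $p=0$. Equation (14) then continues the generating function $\sum_n\zeta^n\mathcal A^nf$ to an analytic $H'$-valued function of $p\simeq\sqrt{1-\zeta}/\sigma$.

*Step 4: the coefficient.* The only singularity on the unit circle is this square root. The transfer theorem of singularity analysis [17] gives

$$n^{3/2}\mathcal A^nf\to-\frac{u_1}{2\sigma\sqrt\pi},\qquad u_1=w'(0)+\alpha'(0)\chi+\alpha(0)\chi\,(y+\dot R).$$

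Since $\zeta'(0)=0$, we have $\mathcal Au_1=u_1$. If $\alpha(0)=0$, the injectivity of $\mathcal G(0)$ forces $u_1=0$. If $\alpha(0)\ne0$, the term linear in $y$ shows that $u_1\ne0$.

The map $f\mapsto\alpha(0)$ is a component of $\mathcal G(0)^{-1}$, so it is a nonzero continuous functional on $H_\delta$. The limit therefore has the form $\ell_0(f)U$, with both factors nonzero. As $\mathcal A$ preserves positivity, both can be taken nonnegative. Then $\ell_0$ is integration against a nonzero nonnegative function, and $\ell_0(f)>0$ for $f>0$.

Finally, $QW$ commutes with $\mathcal A$, so $QWU$ is a nonnegative multiple of $U$. The cube of that multiple is one, so $QWU=U$. The limit is therefore the same along the three residue classes of $n$ modulo 3, which proves Eq. (11).

*Delay Times and Mean Transmission –* Let $m_L(\theta)=\langle\tau_L^{-q}\rangle$ for the initial phase $\theta$. Define

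$$(Kf)(\xi)=\langle W(M\xi)f(M\xi)\rangle,\qquad f_q=\frac2{\Gamma(q)}|\xi|^{2q}e^{-\tau_c(\theta)|\xi|^2}.$$

By Eq. (9),

$$K^Lf_q=\frac2{\Gamma(q)}\big\langle|\xi_L|^{2q}e^{-\tau_L|\xi_L|^2}\big\rangle .$$

The measure $dy$ is invariant under rescaling of $\xi$. Integrating along a ray therefore gives, for $L\ge L_*$,

$$m_L=\int K^Lf_q\,dy .$$

The same invariance yields the exact recursion

$$m_{L+1}=P(m_L-d_L),\qquad d_L=\int(1-W)K^Lf_q\,dy\ \ge0.\tag{15}$$

Now $K=\rho\,\Phi\,QW\,\Phi^{-1}$. The function $\Phi^{-1}K^{L_*}f_q$ is positive and bounded by $C|\xi|^{2q+1}e^{-c|\xi|^2}$, so it belongs to $H_0\cap H_\delta$. Moreover $(1-W)\Phi\le Ce^{-|y|}$, so integration against this weight is continuous from $H'$ to $L^2(d\theta)$. Equation (11) gives

$$L^{3/2}\rho^{-L}d_L\to\tilde c_q\,d\quad\text{in }L^2(d\theta),\qquad d=\int(1-W)\Phi U\,dy,\tag{16}$$

with $\tilde c_q>0$. The function $d$ is nonnegative, nonzero and independent of $q$.

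Split Eq. (15) into its stationary and remaining parts. With $m_\infty=\langle\tau_\infty^{-q}\rangle$, this gives

$$m_L-m_\infty=\sum_{n\ge L}\nu(d_n)+P_\perp^{L-L_*}m_{L_*}-\sum_{j=1}^{L-L_*}P_\perp^jd_{L-j}.$$

By (iii), the middle term is exponentially smaller than $\rho^L$. In the last sum, (iii) and the bound $L/(L-j)\le1+j$ justify dominated convergence. Hence, in $L^2(d\theta)$,

$$L^{3/2}\rho^{-L}(m_L-m_\infty)\to\tilde c_q\,b,\qquad b=\frac{\nu(d)}{1-\rho}-\sum_{j\ge1}\rho^{-j}P_\perp^jd .\tag{17}$$

For a given wall, $\psi_2/\psi_1=E-V_1-h$ has a bounded, compactly supported density. The same is then true of $\theta_1$, whose density depends continuously on $h$ in $L^2$. One more application of Eq. (15) turns Eq. (17) into convergence for each $h$, with the continuous limit $b=\rho^{-1}P(b-d)$.

Since $\nu>0$, the stationary average of this limit is

$$\nu(b)=\frac{\nu(d)}{1-\rho}>0 .$$

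It remains to compare with the transmission, for which we follow the spherical-function method of [18]. If $\|\Pi_L\|=e^{r/2}$, then $T_L=1/\cosh^2(r/2)$. The Legendre function satisfies

$$\mathsf P_{-1/2+i\omega}(\cosh r)=\frac1\pi\int_0^\pi|\Pi_L\theta|^{-1+2i\omega}d\theta .$$

The Mehler–Fock expansion of $1/\cosh^2(r/2)$ therefore gives

$$\langle T_L\rangle=\int_0^\infty d\omega\,\frac{2\omega\sinh\pi\omega}{\cosh^2\pi\omega}\int_0^\pi\big(P^L_{-1+2i\omega}1\big)(\theta)\,d\theta .\tag{18}$$

By (ii) and the decay of $P_s^3$, values of $\omega$ bounded away from zero contribute $O(\rho_1^L)$ with $\rho_1<\rho$. Near zero the weight is $2\pi\omega^2[1+O(\omega^2)]$, and

$$\rho(-1+2i\omega)=\rho-2\rho''(-1)\,\omega^2+O(\omega^4).$$

The leading spectral projection has a positive matrix element at $\omega=0$. Laplace's method thus gives $\langle T_L\rangle\sim C_TL^{-3/2}\rho^L$ with $C_T>0$. Setting $c_q=\tilde c_q/C_T$ completes the proof of (B).

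*Weak Correlated Disorder –* The mixing assumption in (C) means that

$$\|\langle f|\mathcal F_n\rangle-\langle f\rangle\|_\infty\le\phi_j\|f\|_\infty,\qquad\sum_j\phi_j<\infty,$$

for every bounded function $f$ of the potential at sites $n+j$ and beyond. It covers binary disorder and all finite moving averages of bounded independent variables.

Put $\varphi_n=\theta_{n-1}+k$. Expanding Eq. (8) gives

$$X_n-X_{n-1}=-\frac{A_n}2\sin2\varphi_n+\frac{A_n^2}8(1-2\cos2\varphi_n+\cos4\varphi_n)+O(\epsilon^3),$$

$$\varphi_{n+1}=\varphi_n+k+A_n\sin^2\varphi_n+O(\epsilon^2).\tag{19}$$

Following Gordin [19], introduce the corrector

$$\kappa_n=\sum_{j\ge1}e^{2ikj}\langle A_{n+j}|\mathcal F_n\rangle=O(\epsilon),\qquad \tilde X_n=X_n-\tfrac12{\rm Im}\big(\kappa_ne^{2i\theta_n}\big).$$

The quantities $D_n=A_n+\kappa_n-e^{-2ik}\kappa_{n-1}$ are martingale differences, and

$$\tilde X_n-\tilde X_{n-1}=-\tfrac12{\rm Im}\big(D_ne^{2i\varphi_n}\big)+\frac{A_n^2}8+\frac{A_n{\rm Re}\,\kappa_n}4+O_n+O(\epsilon^3).\tag{20}$$

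Here $O_n$ is the real part of a fixed linear combination of $A_n^2$ and $A_n\kappa_n$, multiplied by $e^{2i\varphi_n}$ or $e^{4i\varphi_n}$. The two displayed second-order terms have total mean $\gamma$.

Consider the increment $\Delta=\tilde X_{n+N}-\tilde X_n$ over a block of $N$ sites. Inside the block, the phases advance by $k$ per site, up to a total error $O(N\epsilon)$. The harmonics $e^{2ikj}$ and $e^{4ikj}$ have bounded partial sums because $k\ne\pi/2$. For $1\le i\le j$, mixing gives

$$\big|\langle A_{n+i}A_{n+j}|\mathcal F_n\rangle-\langle A_iA_j\rangle\big|\le C\epsilon^2\min(\phi_i,\phi_{j-i}),\tag{21}$$

with $\phi_0=1$. The sum of these errors over $i\le N$ and $j\ge i$ is $\epsilon^2o(N)$.

The conditional mean of $\Delta$ now follows from Eq. (20). For its square, use

$$\Delta=-\tfrac12\sum_{j=1}^NA_{n+j}\sin2(\theta_n+jk)+O(\epsilon)+O(N^2\epsilon^2),$$

together with Eq. (21). If $N\to\infty$ sufficiently slowly as $\epsilon\to0$, we obtain

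$$\langle\Delta|\mathcal F_n\rangle=\gamma N[1+o(1)],\qquad\langle\Delta^2|\mathcal F_n\rangle=\gamma N[1+o(1)],\qquad|\Delta|\le CN\epsilon\to0,\tag{22}$$

uniformly in $n$, in the past and in the initial phase.

Equation (22) has two consequences. By the martingale invariance principle, $X_{n+\lfloor u/\gamma\rfloor}-X_n$ converges to $B_u+u$ on bounded intervals of $u$, where $B$ is standard Brownian motion. By expanding $e^{s\Delta}$, for each fixed real $s$ and sufficiently small $\epsilon$,

$$\big\langle e^{s(X_{n+j}-X_n)}\big|\mathcal F_n\big\rangle\le2\exp\big[\gamma j\,(s+\tfrac12s^2+\tfrac14)\big].\tag{23}$$

The case $s=-1$ is Eq. (10).

Next we remove the phases from Eq. (9). Write $2({\rm Im}\,\xi_n)^2=|\xi_n|^2-{\rm Re}\,\xi_n^2$, and sum the relation $\xi_n^2=e^{2ik}\xi_{n-1}^2+O(\epsilon|\xi_n|^2)$ over $n$. Both endpoint values of $|\xi|^2$ are at most $C(\epsilon+1/L)\sum_n|\xi_n|^2$. Hence, in every realization,

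$$\tau_L=\frac2v\,\big[1+O(\epsilon+1/L)\big]\sum_{j=0}^{L-1}e^{-2(X_L-X_{L-j})}.\tag{24}$$

Take any sequence along which $\gamma L\to t\in[0,\infty]$. Let $Z$ be the sum in Eq. (24) divided by $l=\min(L,\lceil1/\gamma\rceil)$. For finite $t$, the invariance principle and time reversal give

$$Z\Rightarrow \frac{I_t}{\min(t,1)},\qquad I_t=\int_0^te^{-2(B_u+u)}du,$$

where the limit equals 1 at $t=0$.

For $t=\infty$, divide the sum into blocks of $l$ terms, with contributions $Z_i$, $i\ge0$. Condition at the end of block $i$ nearest the lead. Equation (23) with $s=-1$ and $s=-2$ gives $\langle Z_i^{1/2}\rangle\le Ce^{-i/4}$. Distant blocks are thus uniformly negligible, and the same convergence holds.

For every $q'>q$, Jensen's inequality and Eq. (23) give

$$\langle Z^{-q'}\rangle\le\frac1l\sum_{j<l}\big\langle e^{2q'(X_L-X_{L-j})}\big\rangle\le C .$$

So the inverse moments of order $q$ converge as well. The same bounds show that $\langle[I_t/\min(t,1)]^{-q}\rangle$ is continuous and positive on $[0,\infty]$. This proves Eq. (6) with $F_q(t)=\langle(2I_t)^{-q}\rangle$. The case $L=\infty$ follows from (A), by letting $L$ grow fast enough.

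*Universal Behavior –* The moments of $I_t$ are classical [20], and we recall how Eq. (7) follows. By Yor's identity, at an independent exponential time of rate $z$, the variable $2I$ is distributed as a ${\rm Beta}(1,a-1)$ variable divided by an independent ${\rm Gamma}(a)$ variable. Here $a=(1+\sqrt{1+2z})/2$. For $0<q<1$ this gives

$$\int_0^\infty e^{-zt}F_q(t)\,dt=\frac{\Gamma(1-q)}{z}\,\frac{\Gamma(a+q)}{\Gamma(a-q)} .$$

The pole at $z=0$ and the cut $z=-(1+\mu^2)/2$ produce the two terms of Eq. (7). Analytic continuation extends the formula to all $q>0$, which completes the proof of (C).

The scaling function in Eq. (1) is therefore given parametrically by

$$\lambda_{-q}=\frac{(2t)^{-q}}{\Gamma(1+q)},\qquad\beta_{-q}=\frac{(2t)^{-q}}{F_q(t)} .$$

For the first moment,

$$F_1(t)=1+\frac12\int_0^\infty\mu\tanh\frac{\pi\mu}2\;e^{-(1+\mu^2)t/2}\,d\mu .\tag{25}$$

The second term is the value at $T=1$ of the weak-disorder probability density of the transmission [21]. The additive law (2) would replace it by $1/2t$.

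This also suggests why the discrepancy went unnoticed. Using $\int_0^\infty\mu[1-\tanh(\pi\mu/2)]\,d\mu=1/6$, Eq. (25) gives

$$\frac{\beta_{-1}}{1-\beta_{-1}}=\frac{\lambda_{-1}}{F_1(t)-1/2t},\qquad\frac23<F_1(t)-\frac1{2t}<1 .\tag{26}$$

The two bounds are approached as $t\to0$ and $t\to\infty$, respectively. On the logarithmic plot of [4], which spans about 14 units, the exact weak-disorder curve has slope one at both ends. It departs from the proposed straight line by less than $\ln(3/2)\approx0.41$.

In conclusion, the inverse moments of the delay time in a $1D$ random chain do not obey the additive law (2). For continuous disorder of any strength, that law is replaced by Eq. (5), in which the mean transmission controls the finite-size correction of every moment. At weak disorder, the scaling relation (1) holds with the function (7).

Three points remain open. We have not shown that $b(h)\neq0$ for a prescribed wall, including $h=0$; at a zero of $b$, Eq. (5) says only that the correction is $o(\langle T_L\rangle)$. For binary disorder of fixed strength we have the exponential bound (4), but not the sharp rate. Finally, the infinite-range correlations of [10] lie outside our mixing assumption, although their finite truncations are covered whenever $\gamma>0$.

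---

**References**

[1] C. Texier, Physica E **82**, 16 (2016); arXiv:1507.00075.

[2] A. Ossipov and Y. V. Fyodorov, Phys. Rev. B **71**, 125133 (2005).

[3] Y. V. Fyodorov and A. D. Mirlin, Phys. Rev. Lett. **69**, 1093 (1992).

[4] J. D. Bodyfelt, J. A. Méndez-Bermúdez, A. Chabanov and T. Kottos, arXiv:0708.4353.

[5] A. Comtet and C. Texier, J. Phys. A **30**, 8017 (1997); C. Texier and A. Comtet, Phys. Rev. Lett. **82**, 4220 (1999).

[6] A. Grabsch and C. Texier, arXiv:2002.12077.

[7] Y. V. Fyodorov, arXiv:2608.15562.

[8] E. Kritchevski, B. Valkó and B. Virág, Commun. Math. Phys. **314**, 775 (2012).

[9] A. Ossipov, T. Kottos and T. Geisel, Phys. Rev. B **61**, 11411 (2000).

[10] F. M. Izrailev and A. A. Krokhin, Phys. Rev. Lett. **82**, 4062 (1999).

[11] R. Carmona, A. Klein and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987), Sec. 5. The bound, and the use of Hölder contraction in (iii), go back to É. Le Page, Lecture Notes in Math. **928**, 258 (1982).

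[12] A. Comtet, C. Texier and Y. Tourigny, arXiv:1911.00117, and references therein.

[13] M. Campanino and A. Klein, Commun. Math. Phys. **104**, 227 (1986).

[14] J. Geiger, G. Kersting and V. A. Vatutin, Ann. Inst. H. Poincaré Probab. Statist. **39**, 593 (2003); I. Grama, R. Lauvergnat and É. Le Page, arXiv:1707.06129.

[15] P. G. Dodds and D. H. Fremlin, Israel J. Math. **34**, 287 (1979); L. D. Pitt, J. Operator Theory **1**, 49 (1979).

[16] J. Sjöstrand and M. Zworski, Ann. Inst. Fourier **57**, 2095 (2007).

[17] P. Flajolet and A. Odlyzko, SIAM J. Discrete Math. **3**, 216 (1990).

[18] P. Bougerol, Ann. Sci. École Norm. Sup. **14**, 403 (1981).

[19] M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).

[20] A. Comtet, C. Monthus and M. Yor, J. Appl. Probab. **35**, 255 (1998); H. Matsumoto and M. Yor, Probab. Surveys **2**, 312 (2005).

[21] M. E. Gertsenshtein and V. B. Vasil'ev, Theory Probab. Appl. **4**, 391 (1959).
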